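\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage{tcolorbox}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{con}[thm]{Construction}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem*{structure*}{Structure}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\newcommand{\An}{\mathbf{An}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\Fam}{\mathsf{Fam}}
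\newcommand{\Cont}{\mathsf{Cont}}
\newcommand{\Cart}{\mathsf{C}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\ppt}{\mathbbm{pt}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Topoi}{\mathrm{Topoi}_\infty}
\newcommand{\BIon}{\mathrm{BIon}_\infty}
\newcommand{\Tree}{\mathrm{Tree}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}

\title{Isbell Duality for Higher Topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the adjunction between bounded ionads and topoi to $\infty$-topoi and prove that it remains idempotent, although having enough points no longer suffices to be a fixed point. We then show that every $\infty$-topos with enough points is recovered, up to Postnikov completion, from the families of its points indexed by topological spaces. No coherence or truncation hypothesis is needed. In particular, every Postnikov complete $\infty$-topos with enough points is the $\infty$-category of cartesian sheaves on a simplicial topological space.
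\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A space can be studied through its points or through its sheaves, and a duality theorem says how much one description remembers of the other. The prototype is the Isbell adjunction between topological spaces and locales. One dimension higher, locales become topoi and spaces become Garner's ionads \cite{Garner}. Di Liberti \cite[\S 3.2 and \S 4]{DL} constructed the corresponding adjunction, proved that it is idempotent, and identified the topoi it fixes as those with enough points.

This paper carries that duality to all dimensions. We attach two objects to an $\infty$-topos $\ce$, both built from its points.
\begin{center}
\begin{tikzcd}[row sep=huge]
 & \Topoi \arrow[ld, "\ppt" description, bend left=12] \arrow[rd, "\mathsf{N}" description] & \\
\BIon \arrow[ru, "\OO" description, dashed, bend left=12] & & \PSh(\Tree)
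\end{tikzcd}
\end{center}
The \textbf{ionad of points} $\ppt(\ce)$ records an interior operator. The \textbf{nerve} $\mathsf{N}(\ce)$ records convergence: it consists of the geometric morphisms $\Sh(Z)\to\ce$, where $Z$ ranges over some very simple topological spaces that we call \emph{trees}. We determine how much of $\ce$ each of them retains.

\subsection*{Idempotency}
For ordinary topoi, idempotency follows from Beck's theorem, because a conservative inverse image functor is comonadic. For $\infty$-topoi this argument is unavailable, since totalizations are not finite limits. The obstacle was pointed out by Shulman \cite{Shulman} and Stenzel \cite{Stenzel}. In fact the literal translation of Di Liberti's theorem is false, already for sheaves on a compact metrizable space. We show that the adjunction exists and is idempotent nonetheless. If we call its fixed $\infty$-topoi \emph{spatial}, then
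\[
\text{Postnikov complete with enough points}\ \Rightarrow\ \text{spatial}\ \Rightarrow\ \text{enough points},
\]
and neither implication can be reversed.

\subsection*{Reconstruction and earlier work}
A stronger form of duality recovers sheaves from convergence alone, with no comonad given in advance. For coherent topoi this is the theorem of Makkai \cite{Makkai} and Lurie \cite{Ultra}. It has recently been extended in two directions.
\begin{itemize}
\item Saadia \cite{Saadia}, Hamad \cite{Hamad}, and van Gool, Marqu\`es and Tarantino \cite{GMT} removed coherence for \emph{ordinary} topoi: a topos with enough points is recovered from its virtual ultracategory of points. That theory is developed further in \cite{SY,ST}.
\item Mair and Ye \cite[Thm.~8.8]{MY} treated $\infty$-topoi, \emph{keeping coherence}. They recover the Postnikov complete sheaves on a bounded positively coherent $\infty$-category from its condensed $\infty$-category of points.
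\end{itemize}
Our reconstruction theorem has neither restriction. Its $0$-truncated part implies the theorem of \cite{Saadia,Hamad,GMT} (Remark \ref{recover}). It applies to all the $\infty$-topoi in \cite[Thm.~8.8]{MY}, but does not formally contain that result, because we index families of points by trees rather than by profinite sets. Beyond the coherent case, profinite sets do not suffice (Example \ref{profinite}).

Two consequences also have one-dimensional antecedents. The presentation by a simplicial space is a higher analogue of the representation by topological groupoids of Butz and Moerdijk \cite{BM}. The full faithfulness of the nerve should be compared with the density of locales in ordinary topoi announced by Yuksel \cite{Yuksel}.

Our proof uses none of these theorems. It does borrow the classical idea of letting the neighbourhoods of a point converge to that point, which appears for ordinary topoi in \cite{GMT,SY}. Filters replace ultrafilters, as in \cite{ST}. The new steps are to perform this construction on a whole Bousfield--Kan resolution, which produces all higher coherences at once, and to control the resulting growth in size by a connectivity argument.

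\begin{structure*}
There are five sections.
\begin{enumerate}
\item[\S\ref{background}] collects the results that we quote, and two preliminary lemmas.
\item[\S\ref{ionads}] introduces $\infty$-ionads and proves the first main result.
\begin{tcolorbox}
\begin{thm*}[\ref{isbell}, Higher Isbell adjunction]
There is an idempotent adjunction
\[\OO:\BIon\leftrightarrows\Topoi:\ppt.\]
\end{thm*}
\end{tcolorbox}
\item[\S\ref{families}] defines trees and the $\infty$-category $\Cont(\ce)$ of continuous functors on the points of $\ce$. Such a functor assigns a sheaf on $Z$ to each morphism $\Sh(Z)\to\ce$ from a tree, compatibly with pullback.
\item[\S\ref{reconstruction}] proves the second main result. The version in the text allows any class of points.
\begin{tcolorbox}
\begin{thm*}[\ref{main} and \ref{tfae}, Reconstruction]
For every $\infty$-topos $\ce$, the $\infty$-category $\Cont(\ce)$ is the Postnikov completion of $\OO\ppt(\ce)$. The following are equivalent:
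\begin{enumerate}
\item[(1)] $\ce$ is Postnikov complete and has enough points;
\item[(2)] $\ce\to\Cont(\ce)$ is an equivalence;
\item[(3)] $\ce\simeq\lim_{[k]\in\Delta}\Sh(Z_k)$ for a simplicial tree $Z_\bullet$.
\end{enumerate}
\end{thm*}
\end{tcolorbox}
\item[\S\ref{sharp}] gives the examples showing that these statements are sharp.
\end{enumerate}
\end{structure*}

\subsection*{Notations and conventions}
We follow \cite{HTT}, including its use of universes for large diagrams.
\begin{enumerate}
\item $\An$ is the $\infty$-category of anima, that is, of $\infty$-groupoids. A \emph{space} is a topological space, and $\Sh(Z)$ is its $\infty$-topos of sheaves.
\item $\Topoi$ is the $\infty$-category of $\infty$-topoi and geometric morphisms. $\Fun^*(\ce,\cf)$ denotes the lex cocontinuous functors. It is accessible \cite[6.3.1.13]{HTT}.
\item $\pt(\ce)=\Fun^*(\ce,\An)$, and $x^*$ is the functor corresponding to a point $x$. We say that $\ce$ has \emph{enough points} if the $x^*$ are jointly conservative.
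\item $\ce_{\le n}$ is the subcategory of $n$-truncated objects and $\tau_n$ is the truncation. \emph{Truncated} means $n$-truncated for some $n$.
\item A map is \emph{$j$-connected} if its fibres have trivial $j$-truncation. Thus every map is $(-2)$-connected. The $j$-connected and $j$-truncated maps form a factorization system, preserved by inverse images \cite[5.2.8.16 and \S 6.5.1]{HTT}.
\end{enumerate}

\section{Truncations, comonads and points}\label{background}

\subsection{Results from the literature}

\begin{fact}[Postnikov completion {\cite[\S A.7.2]{SAG}}]\label{post}
The limit $\widehat\ce=\lim_n\ce_{\le n}$ is an $\infty$-topos. The functor $\ce\to\widehat\ce$ is lex, cocontinuous, and an equivalence on truncated objects. If it is an equivalence, $\ce$ is called \emph{Postnikov complete}. For Postnikov complete $\cf$ we have $\Fun^*(\widehat\ce,\cf)\simeq\Fun^*(\ce,\cf)$. In particular $\pt(\widehat\ce)\simeq\pt(\ce)$.

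A small colimit in $\Topoi$ is the limit of the underlying $\infty$-categories along the inverse images \cite[6.3.2.3]{HTT}. Postnikov complete $\infty$-topoi are closed under such colimits.
\end{fact}

\begin{fact}[Comonadicity {\cite[4.7.3.5, 4.7.3.16]{HA}}]\label{beck}
A left adjoint $U$ is comonadic if and only if it is conservative and every $U$-split cosimplicial object has a limit, preserved by $U$. If $U$ and $U'$ are comonadic, $U'H\simeq U$, and $H$ commutes with the right adjoints, then $H$ is an equivalence.

The forgetful functor from the coalgebras of a lex comonad creates colimits and finite limits \cite[4.2.3.3, 4.2.3.5]{HA}.
\end{fact}

\begin{fact}[Totalizations]\label{tot}
Let $K$ be a small simplicial set and $H$ a diagram of shape $K^\op$ in a complete $\infty$-category. Restriction along the first vertex map $(\Delta/K)^\op\to K$ gives the Bousfield--Kan formula
\[\lim H\simeq\Tot_k\prod_{\sigma\in K_k}H(\sigma(0)),\]
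naturally in $K$ and $H$ (\cite[Ch.~XI]{BK}, \cite[7.3.15]{Cisinski}).

The totalization of a cosimplicial $n$-truncated object agrees with a partial totalization depending only on $n$, which is a finite limit. Hence such totalizations are preserved by lex functors, and commute with filtered colimits in $\An$.
\end{fact}

\begin{fact}[Closed points {\cite[7.3.2.10]{HTT}, \cite[\S A.8]{HA}}]\label{recollement}
Let $\infty$ be a closed point of a space $P$, with complement $P^\circ$. For $G\in\Sh(P^\circ)$ put $\varphi(G)=\colim_{V\ni\infty}G(V\cap P^\circ)$. Then
\[F\mapsto\big(F|_{P^\circ},\ F_\infty,\ F_\infty\to\varphi(F|_{P^\circ})\big)\]
identifies $\Sh(P)$ with the $\infty$-category of triples $(G,K,K\to\varphi(G))$.
\end{fact}

\subsection{Two lemmas}
Both are higher versions of standard facts about topoi.

\begin{lem}[The subtopos spanned by a class of points]\label{span}
Let $M$ be a class of points of $\ce$, and $W$ the class of maps inverted by all of them. Some small subset $M_0\subset M$ jointly inverts exactly $W$. There is a subtopos $\ce_M\subset\ce$ whose reflection inverts exactly $W$.
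\end{lem}
\begin{proof}
Fix a small set of generators of $\ce$. Their subobjects form a small set. For each of these monomorphisms that is not in $W$, choose a point in $M$ that does not invert it. Let $M_0$ be the set of chosen points.

A point inverts a monomorphism if and only if it inverts all its pullbacks to generators. So $M_0$ and $M$ invert the same monomorphisms. A map of anima is an equivalence if and only if it and all its iterated diagonals are surjective on $\pi_0$. So a point inverts a map $f$ if and only if it inverts the inclusions of the images of $f$ and of its iterated diagonals. This proves the first claim.

Now $W$ is the class inverted by a lex cocontinuous functor $\ce\to\An^{M_0}$. The second claim follows from \cite[5.5.4.16, 6.2.1.1]{HTT}.
\end{proof}

The points in $M$ factor through $\ce_M$ and are jointly conservative on it. When $M$ consists of all points we write $\ce_{\pt}$. Clearly $\pt(\ce_\pt)\simeq\pt(\ce)$.

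\begin{lem}[Coalgebras]\label{coalg}
The coalgebras of an accessible lex comonad $T$ on an $\infty$-topos $\cf$ form an $\infty$-topos.
\end{lem}
\begin{proof}
Coalgebras are the sections of a locally cartesian fibration over $\Delta$ that send a specified set of edges to locally cartesian edges \cite[\S 4.2.2]{HA}. The fibres are copies of $\cf$, and the transition functors are powers of $T$. Thus coalgebras form an accessible $\infty$-category, by the dual of \cite[5.4.7.11]{HTT}. The forgetful functor is conservative and creates colimits and finite limits. So the Giraud axioms \cite[6.1.0.6]{HTT} are inherited from $\cf$.
\end{proof}

\section{Higher ionads and the Isbell adjunction}\label{ionads}

\subsection{Definitions}
For an accessible $\infty$-category $X$, let $\PP(X)$ be the $\infty$-category of small copresheaves, that is, of accessible functors $X\to\An$. When $X$ is $\kappa$-accessible, the functors preserving $\kappa$-filtered colimits form a presheaf $\infty$-topos $\PP_\kappa(X)$, closed under pointwise colimits and finite limits. Since $\PP(X)$ is the union of these subcategories, it is locally small.

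\begin{defn}[Bounded $\infty$-ionad]
A \emph{bounded $\infty$-ionad} $\cx$ consists of an accessible $\infty$-category $X$ and a lex comonad on $\PP(X)$ whose coalgebras form an $\infty$-topos $\OO(\cx)$. We write $U_\cx:\OO(\cx)\to\PP(X)$ for the forgetful functor.
\end{defn}

\begin{rem}[Size]
In \cite{DL} the category $X$ is only required to be locally small and finitely pre-cocomplete. We ask for accessibility so that restriction along all the functors below preserves small copresheaves. This covers sets, categories of points, and the ionads attached in \cite{DL} to accessible categories.
\end{rem}

The functor $U_\cx$ is lex and cocontinuous, so it transposes to a functor
\[u_\cx:X\to\pt\,\OO(\cx).\]
For some $\kappa$, it sends a set of generators, and hence everything, into $\PP_\kappa(X)$. Thus $u_\cx$ is accessible.

\begin{defn}[Morphisms]
Form the comma $\infty$-category of triples $(X,\ce,u:X\to\pt(\ce))$, where $X$ ranges over accessible $\infty$-categories and accessible functors, and $\ce$ over $\Topoi$. Then $\BIon$ is its full subcategory on the triples $(X,\OO(\cx),u_\cx)$.
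\end{defn}

By transposition, a morphism $\cx\to\cy$ is an accessible functor $f:X\to Y$ with a lift $f^\sharp:\OO(\cy)\to\OO(\cx)$ of $f^*$, as in \cite{Garner,DL}. As there, a $2$-cell is a natural transformation between the lifts.

\subsection{The ionad of points}

\begin{con}[$\ppt$]
Evaluation gives a lex cocontinuous functor
\[\ev:\ce\to\PP(\pt\,\ce),\qquad \ev(e)(x)=x^*e.\]
Its values preserve filtered colimits, so they lie in one $\PP_\kappa(\pt\,\ce)$. It has a right adjoint $R$ by \cite[5.5.2.9, 5.5.2.10]{HTT}. Let $\ppt(\ce)$ be $\pt(\ce)$ equipped with the lex comonad $T=\ev\circ R$.

The underlying object $A$ of a coalgebra is a retract of $TA$, so it lies in $\PP_\kappa(\pt\,\ce)$. On this $\infty$-topos $T$ is the comonad of a geometric morphism, hence accessible. By Lemma \ref{coalg}, $\ppt(\ce)$ is bounded.

Write $U=U_{\ppt(\ce)}$. The comparison functor $\rho^*:\ce\to\OO\ppt(\ce)$ satisfies $U\rho^*\simeq\ev$. It is therefore the inverse image of a geometric morphism $\rho:\OO\ppt(\ce)\to\ce$. The right adjoint of $U$ is $\rho^*R$, and the two adjunctions have the same counit.
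\end{con}

\begin{prop}[The counit does not change the points]\label{samepoints}
The functor $\rho^*$ factors through a functor $\ce_\pt\to\OO\ppt(\ce)$ that is an equivalence on truncated objects. The functors $\pt(\rho)$ and $u_{\ppt(\ce)}$ are inverse equivalences.
\end{prop}
\begin{proof}
Replacing $\ce$ by $\ce_\pt$ changes neither the points nor $T$. So we may assume that $\ev$ is conservative. The adjunctions $\ev\dashv R$ and $U\dashv\rho^*R$ restrict to $n$-truncated objects. There both left adjoints are conservative and preserve totalizations (Fact \ref{tot}), so both are comonadic. By Fact \ref{beck}, $\rho^*$ is an equivalence on $n$-truncated objects.

Thus $\rho$ induces an equivalence of Postnikov completions, and hence of points (Fact \ref{post}). Finally, $U\rho^*\simeq\ev$ says that $\pt(\rho)\circ u_{\ppt(\ce)}\simeq\id$.
\end{proof}

\begin{prop}[Universal property]\label{universal}
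For every bounded $\infty$-ionad $\cy$, restriction along $\rho^*$ is an equivalence
\[\Fun^*(\OO\ppt(\ce),\OO(\cy))\to\Fun^*(\ce,\OO(\cy)).\]
\end{prop}
\begin{proof}
Let $A$ and $A'$ range over all functors $\PP(\pt\,\ce)\to\PP(Y)$. Consider the full subcategories
\[\mathcal A\subset\Fun(\OO\ppt(\ce),\PP(Y)),\qquad\mathcal B\subset\Fun(\ce,\PP(Y))\]
of functors equivalent to some $AU$, respectively to some $A\,\ev$. Restriction along $\rho^*$ is an essentially surjective functor $\mathcal A\to\mathcal B$. It is fully faithful, because taking mates identifies it on mapping anima with
\[\Nat(AU,A'U)\simeq\Nat(AT,A')\simeq\Nat(A\,\ev,A'\,\ev).\]
Endofunctors of $\PP(Y)$ act on $\mathcal A$ and $\mathcal B$ by composition, and restriction respects these actions. It therefore induces an equivalence on coalgebras for the comonad of $\cy$. A coalgebra structure on a functor into $\PP(Y)$ is a lift to $\OO(\cy)$. We obtain an equivalence
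\[
\{\bar H:\OO\ppt(\ce)\to\OO(\cy)\mid U_\cy\bar H\in\mathcal A\}\ \simeq\ \{H:\ce\to\OO(\cy)\mid U_\cy H\in\mathcal B\}.
\]

Let $H:\ce\to\OO(\cy)$ be lex and cocontinuous. Then $U_\cy H\simeq f^*\ev$, where $f$ is the accessible functor $Y\to\pt\,\OO(\cy)\to\pt(\ce)$. So $H$ belongs to the right side. The corresponding $\bar H$ satisfies $U_\cy\bar H\simeq f^*U$, since $\mathcal A\to\mathcal B$ is fully faithful. Hence $\bar H$ is lex and cocontinuous.

Conversely, let $\bar H$ be any lex cocontinuous functor $\OO\ppt(\ce)\to\OO(\cy)$. Proposition \ref{samepoints} identifies $U$ with the evaluation functor of $\OO\ppt(\ce)$. So $U_\cy\bar H$ has the form $f^*U$, and $\bar H$ belongs to the left side.
\end{proof}

\subsection{The adjunction and its fixed points}

\begin{thm}[Higher Isbell adjunction]\label{isbell}
There is an idempotent adjunction
\[\OO:\BIon\leftrightarrows\Topoi:\ppt\]
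with counit $\rho$. For an $\infty$-topos $\ce$, the following are equivalent:
\begin{enumerate}
\item $\ev:\ce\to\PP(\pt\,\ce)$ is comonadic;
\item $\rho:\OO\ppt(\ce)\to\ce$ is an equivalence;
\item $\ce\simeq\OO(\cx)$ for some bounded $\infty$-ionad $\cx$.
\end{enumerate}
The unit at $\cx$ is an equivalence if and only if $u_\cx$ is, if and only if $\cx\simeq\ppt(\ce)$ for some $\ce$.
\end{thm}
\begin{proof}
Since $u_{\ppt(\ce)}$ is an equivalence, the description of mapping anima in a comma $\infty$-category gives the first equivalence in
\[\Map(\cy,\ppt(\ce))\simeq\Map(\OO(\cy),\OO\ppt(\ce))\simeq\Map(\OO(\cy),\ce).\]
The second is Proposition \ref{universal}, which also accounts for non-invertible $2$-cells. This is the adjunction.

Conditions (1) and (2) are equivalent by definition, and they imply (3). Suppose that (3) holds. Then $\rho$ is a morphism in the full subcategory of $\Topoi$ on the objects $\OO(\cy)$, and it is inverted by every $\Map(\OO(\cy),-)$. By the Yoneda lemma it is an equivalence. Hence the adjunction is idempotent.

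The unit at $\cx$ has components $u_\cx$ and $\rho^{-1}$. The last assertion follows from this and from Proposition \ref{samepoints}.
\end{proof}

We call the fixed $\infty$-topoi \emph{spatial} and the fixed $\infty$-ionads \emph{sober}. They form equivalent $\infty$-categories, and the spatial $\infty$-topoi are coreflective in $\Topoi$.

\begin{prop}\label{completespatial}
A Postnikov complete $\infty$-topos with enough points is spatial.
\end{prop}
\begin{proof}
We apply Fact \ref{beck}. Let $A^\bullet$ be a cosimplicial object such that $\ev(A^\bullet)$ is split, with limit $Y$. Then $\ev(\tau_nA^\bullet)$ is split, with limit $\tau_nY$. Put $E_n=\Tot\tau_nA^\bullet$. By Fact \ref{tot}, $\ev(E_n)\simeq\tau_nY$. Since $\ev$ is conservative, $\tau_nE_{n+1}\to E_n$ is an equivalence.

Postnikov completeness now gives $\Tot A^\bullet\simeq\lim_nE_n$ and $\tau_n\Tot A^\bullet\simeq E_n$. So $\ev(\Tot A^\bullet)\to Y$ is an equivalence on all truncations. It is therefore an equivalence at each point.
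\end{proof}

\section{Continuous families of points}\label{families}

\subsection{Trees}

\begin{defn}[Filter sums and trees]
Let $(Z_s)_{s\in S}$ be a small family of spaces and $\mathfrak F$ a filter on $S$, possibly improper. Their \emph{filter sum} is the set $P=\{\infty\}\sqcup\coprod_sZ_s$ with the following topology. A subset $V$ is open if each $V\cap Z_s$ is open and, in case $\infty\in V$, the set $\{s\mid Z_s\subset V\}$ belongs to $\mathfrak F$.

The \emph{trees} form the smallest class of spaces that contains the point and is closed under small disjoint unions and filter sums. With all continuous maps, they form the category $\Tree$.
\end{defn}

The point $\infty$ of a filter sum is closed, and the functor of Fact \ref{recollement} is the reduced product
\[\varphi(G)=\colim_{J\in\mathfrak F}\ \prod_{s\in J}G(Z_s).\]

\begin{lem}\label{trees}
Let $Z$ be a tree. Then $Z$ is sober, its open subspaces are trees, and $\Sh(Z)$ is Postnikov complete with jointly conservative stalks.
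\end{lem}
\begin{proof}
We prove the first two claims by induction, together with a third: every open cover is refined by a partition into open sets. Points and disjoint unions are clear. Let $P$ be a filter sum of spaces $Z_s$ with these properties.

The space $P$ is $T_0$. An irreducible closed set other than $\{\infty\}$ meets some $Z_s$. It is then the closure of its trace on $Z_s$, so it has a generic point. An open subspace $V$ is the disjoint union or the filter sum of the $V\cap Z_s$. Finally, one member of any open cover contains an open set $\{\infty\}\sqcup\coprod_{s\in J}Z_s$ with $J\in\mathfrak F$, and the remaining $Z_s$ can be partitioned by induction.

It follows that a sheaf on an open $V\subset Z$ that has sections locally has a section on $V$. So $\Sh(Z)$ is locally of homotopy dimension $\le0$, and is Postnikov complete by \cite[7.2.1.10]{HTT}. Stalks detect equivalences of truncated sheaves on any space, and therefore all equivalences in $\Sh(Z)$.
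\end{proof}

By sobriety, $Z\mapsto\Sh(Z)$ embeds $\Tree$ as a full subcategory of $\Topoi$.

\subsection{Continuous functors}
Fix an $\infty$-topos $\ce$ and a class $M$ of its points, closed under equivalence.

\begin{defn}[Families and continuous functors]
A \emph{family} is a tree $Z$ with a geometric morphism $g:\Sh(Z)\to\ce$ that sends every point of $Z$ into $M$. Families form a full subcategory $\Fam(\ce,M)$ of $\Topoi/\ce$. A full subcategory $B\subset\Fam(\ce,M)$ is \emph{stable} if it is closed under restricting a family to an open subspace or to a point. We put
\[\Cart(B)=\lim_{(Z,g)\in B^\op}\Sh(Z),\qquad\Cont(\ce,M)=\Cart(\Fam(\ce,M)).\]
The objects of $\Cont(\ce,M)$ are the \emph{continuous functors} on $M$. We omit $M$ when it consists of all points.
\end{defn}

Thus $F\in\Cart(B)$ assigns a sheaf $F_g$ on $Z$ to each $(Z,g)\in B$, compatibly with pullback. We regard points as families indexed by the one-point space, and write $F(x)$ for the value at a point $x\in B$. For stable $B$, the functors $F\mapsto F(x)$ are jointly conservative by Lemma \ref{trees}.

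There is a lex cocontinuous functor
\[\epsilon_B^*:\ce\to\Cart(B),\qquad(\epsilon_B^*e)_g=g^*e.\]
If $B$ is small, then $\Cart(B)$ is an $\infty$-topos and $\epsilon_B^*$ has a right adjoint $\epsilon_{B*}$. We drop the subscript when $B$ is understood.

\begin{lem}\label{presheaves}
Let $B$ be small and stable. The functor $\Gamma:\Cart(B)\to\PSh(B)$ given by $\Gamma F(Z,g)=F_g(Z)$ is fully faithful.
\end{lem}
\begin{proof}
Let $B^+$ be the $\infty$-category of triples $(Z,g,V)$ with $(Z,g)\in B$ and $V\subset Z$ open. A morphism $(Z',g',V')\to(Z,g,V)$ is a morphism $h$ of $B$ with $h(V')\subset V$. A presheaf on $B^+$ is a coherent system of presheaves $F_g$ on the spaces $Z$, with maps $F_g\to h_*F_{g'}$. So $\Cart(B)$ is the full subcategory of $\PSh(B^+)$ where all $F_g$ are sheaves and all $h^*F_g\to F_{g'}$ are equivalences.

The functor $B\to B^+$ sending $(Z,g)$ to $(Z,g,Z)$ is fully faithful, with right adjoint $(Z,g,V)\mapsto(V,g|_V)$. Hence restriction to $B$ is fully faithful on the presheaves that invert the counits $(V,g|_V,V)\to(Z,g,V)$. Objects of $\Cart(B)$ invert them, because $F_{g|_V}\simeq F_g|_V$.
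\end{proof}

\subsection{Adding a limit point to a simplicial family}
For a simplicial space $P_\bullet$, let $\Sh(P_\bullet)=\lim_{[k]\in\Delta}\Sh(P_k)$ be its $\infty$-topos of cartesian sheaves.

Suppose that each $P_k$ is a filter sum, and that the simplicial operators preserve both the point $\infty$ and its complement $P_k^\circ$. For $G\in\Sh(P^\circ_\bullet)$, the reduced products $\varphi_k(G_k)$ form a cosimplicial anima. Put $\Phi(G)=\Tot_k\varphi_k(G_k)$. The stalk $F_\infty$ of an object $F\in\Sh(P_\bullet)$ does not depend on $k$, and restriction of germs gives a map
\[\gamma_F:F_\infty\to\Phi(F|_{P^\circ_\bullet}).\]

\begin{lem}[Gluing]\label{gluing}
The functor $F\mapsto(F|_{P^\circ_\bullet},F_\infty,\gamma_F)$ identifies $\Sh(P_\bullet)$ with the $\infty$-category of triples $(G,K,K\to\Phi(G))$. It is compatible with pullback along simplicial maps that preserve $\infty$ and its complement.
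\end{lem}
\begin{proof}
Compatibility with pullback is immediate from the definition of $\gamma_F$. Let $i$ and $j$ be the inclusions of $\infty$ and of $P_k^\circ$ in $P_k$. A map $K\to\Phi(G)$ is a cone of maps $K\to\varphi_k(G_k)=i^*j_*G_k$. Given one, put
\[F_k=j_*G_k\times_{i_*\varphi_k(G_k)}i_*K.\]
The functors $i_*$ and $j_*$ commute with direct image along the simplicial operators $h:P_k\to P_l$. So this formula yields a coherent system of maps $F_l\to h_*F_k$. Their adjoints $h^*F_l\to F_k$ are equivalences on $P_k^\circ$ and at $\infty$, hence equivalences. By Fact \ref{recollement}, applied in each degree, this construction is inverse to the functor in the statement.
\end{proof}

\section{The reconstruction theorem}\label{reconstruction}

In \S\ref{spreading} and \S\ref{stabilization} we assume that the points in $M$ are jointly conservative on $\ce$.

\subsection{Spreading out a germ}\label{spreading}
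We would like to extend an element of $F(x)$ to a section of $F$ on an \'etale neighbourhood of $x$. We can do so over any small collection of families, provided that $F$ is also defined on some larger families.

\begin{notation}
Let $B\subset B'$ be small and stable, and let $x\in B$ be a point. For $F\in\Cart(B)$ put $L_B(F)=x^*\epsilon_{B*}F$. We use the same notation for $F\in\Cart(B')$, after restricting it to $B$. The unit, the counit and restriction give natural maps
\[\eta_B:x^*e\to L_B(\epsilon^*e),\qquad b_B:L_B(F)\to F(x),\qquad r:L_{B'}(F)\to L_B(F).\]
They satisfy $b_B\eta_B\simeq\id$, $r\eta_{B'}\simeq\eta_B$ and $b_Br\simeq b_{B'}$.
\end{notation}

\begin{prop}[Spreading out]\label{spread}
Let $B$ be small and stable, and let $x\in B$ be a point. There is a countable set $\Sigma(B,x)$ of families with the following property. Let $B'$ be small and stable, containing $B$ and $\Sigma(B,x)$. Then for every truncated $F\in\Cart(B')$ there is a map $a:F(x)\to L_B(F)$ such that
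\[a\circ b_{B'}\simeq r\qquad\text{and}\qquad b_B\circ a\simeq\id.\]
\end{prop}
\begin{proof}
\emph{Step 1: a formula for $L_B$.}
The functor $x^*$ is lex and accessible, hence pro-representable \cite[\S A.8.1]{SAG}. Choose a small cofiltered poset $I$ and a diagram $(c_i)_{i\in I}$ in $\ce$ with $x^*\simeq\colim_{i\in I^\op}\Map(c_i,-)$. This equivalence provides compatible elements $t_i\in x^*c_i$. We have
\[L_B(F)\simeq\colim_i\Map_{\Cart(B)}(\epsilon^*c_i,F),\]
and $b_B$ is evaluation at the $t_i$.

Let $D$ be the comma $\infty$-category of the Yoneda embedding $B\to\PSh(B)$ over the diagram $i\mapsto\Gamma\epsilon^*c_i$. An object $d\in D$ consists of a family $(Z_d,g_d)\in B$, an index $i\in I$, and a global section of $g_d^*c_i$. We abbreviate $\Gamma F(Z_d,g_d)$ to $\Gamma F(d)$.

The projection $D\to I$ is a cocartesian fibration, whose fibre $D_i$ is the $\infty$-category of elements of $\Gamma\epsilon^*c_i$. Let $D_{\le i}$ be the preimage of $I_{\le i}$. The inclusion $D_i\subset D_{\le i}$ has a left adjoint, so it is cofinal. By Lemma \ref{presheaves}, the canonical map
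\[\Map_{\Cart(B)}(\epsilon^*c_i,F)\to\lim_{d\in D_{\le i}^\op}\Gamma F(d),\]
which is natural in $i$ and $F$, is therefore an equivalence. Represent $D$ by a small quasi-category, and write $D[k]$ for its set of $k$-simplices. Fact \ref{tot} gives
\begin{equation}\label{eqL}
L_B(F)\simeq\colim_i\ \Tot_k\prod_{\sigma\in D_{\le i}[k]}\Gamma F(\sigma(0)).
\end{equation}

\emph{Step 2: a simplicial tree.}
Since $I$ is cofiltered, the subsets $D_{\le i}[k]$ form a filter base on $D[k]$. Let $P_k$ be the corresponding filter sum of the trees $Z_{\sigma(0)}$, for $\sigma\in D[k]$.

A map $\nu:[l]\to[k]$ induces maps $Z_{\sigma(0)}\to Z_{\sigma(\nu(0))}$, from the summand indexed by $\sigma$ to the one indexed by $\nu^*\sigma$. As $\nu^*$ sends $D_{\le i}[k]$ into $D_{\le i}[l]$, these extend to a continuous map $P_k\to P_l$ fixing $\infty$. So $P_\bullet$ is a simplicial tree to which Lemma \ref{gluing} applies.

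We have $\Sh(P^\circ_\bullet)\simeq\lim_{\sigma\in\Delta/D}\Sh(Z_{\sigma(0)})$. Restriction along $(\Delta/D)^\op\to D\to B$ thus gives a lex cocontinuous functor $\Cart(B)\to\Sh(P^\circ_\bullet)$, written $F\mapsto F^\circ$. By construction,
\begin{equation}\label{eqPhi}
\Phi(F^\circ)\simeq\Tot_k\ \colim_i\prod_{\sigma\in D_{\le i}[k]}\Gamma F(\sigma(0)).
\end{equation}
Comparing \eqref{eqL} and \eqref{eqPhi}, we get an interchange map
\[\chi:L_B(F)\to\Phi(F^\circ),\]
natural in $F\in\Cart(B)$. By Fact \ref{tot}, it is an equivalence when $F$ is truncated.

\emph{Step 3: letting $P^\circ_\bullet$ converge to $x$.}
Put $\theta=\chi\eta_B:x^*e\to\Phi((\epsilon^*e)^\circ)$. By Lemma \ref{gluing}, the assignment
\[e\mapsto\big((\epsilon^*e)^\circ,\ x^*e,\ \theta\big)\]
defines a functor $\ce\to\Sh(P_\bullet)$. It is lex and cocontinuous, since this can be checked on $P^\circ_\bullet$ and at $\infty$. It therefore makes $P_\bullet$ a simplicial object of $\Fam(\ce,M)$. This object restricts to the given diagram of families on the summands, and to the constant diagram $x$ at $\infty$.

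Put the families $P_k$ in $\Sigma(B,x)$. Any $F\in\Cart(B')$ then restricts to a cartesian sheaf on $P_\bullet$, with open part $F^\circ$ and stalk $F(x)$ at $\infty$. Its gluing map
\[\gamma:F(x)\to\Phi(F^\circ)\]
is natural in $F$, and for $F=\epsilon^*e$ it is $\theta$, naturally in $e$. For truncated $F$ we define $a=\chi^{-1}\gamma$.

\emph{Step 4: the first identity.}
Both $\gamma b_{B'}$ and $\chi r$ are natural transformations $L_{B'}\to\Phi((-)^\circ)$ of functors on $\Cart(B')$. For any functor $H:\Cart(B')\to\An$, the Yoneda lemma shows that restriction along $\eta_{B'}$ is an equivalence
\[\Nat(L_{B'},H)\simeq\lim_iH(\epsilon^*c_i)\simeq\Nat(x^*,H\epsilon^*).\]
Now $\gamma b_{B'}\eta_{B'}\simeq\theta\simeq\chi r\eta_{B'}$. Hence $\gamma b_{B'}\simeq\chi r$, and so $ab_{B'}\simeq r$ for truncated $F$.

\emph{Step 5: the second identity.}
The elements $t_i$ give a section $I\to D$, namely $i\mapsto(x,i,t_i)$. Repeat Step 2 with $I$ in place of $D$. We get a simplicial tree $Q_\bullet$ with a map $Q_\bullet\to P_\bullet$, where $Q_k$ is a filter sum of points indexed by $I[k]$. Put the families $Q_k$ in $\Sigma(B,x)$ as well.

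For an anima $K$ let
\[\Psi(K)=\Tot_k\ \colim_i\ K^{I_{\le i}[k]}.\]
The constant sheaf $K$ on $Q_\bullet$ has as its gluing map the diagonal $\delta:K\to\Psi(K)$. This is an equivalence for truncated $K$, by Fact \ref{tot} and because each $I_{\le i}$ has a terminal object.

The pullback of $F^\circ$ to $Q^\circ_\bullet$ is the constant sheaf $F(x)$. So there is a restriction map $\pi:\Phi(F^\circ)\to\Psi(F(x))$. In \eqref{eqL}, restriction along $I_{\le i}\to D_{\le i}$ is evaluation at $t_i$ followed by the diagonal. Therefore
\begin{equation}\label{eqdiag}
\pi\chi\simeq\delta b_B,\qquad\text{naturally in }F\in\Cart(B).
\end{equation}
In particular $\pi\theta\simeq\delta b_B\eta_B\simeq\delta$. By Lemma \ref{gluing}, the functor $\ce\to\Sh(Q_\bullet)$ sends $e$ to the constant sheaf $x^*e$, compatibly with the given identifications on $Q^\circ_\bullet$ and at $\infty$. In other words, these identifications extend to a map from $Q_\bullet$ to the constant simplicial object $x$ in $B'$.

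Consequently every $F\in\Cart(B')$ restricts on $Q_\bullet$ to the constant sheaf $F(x)$, again compatibly with the identifications. Comparing gluing maps gives $\pi\gamma\simeq\delta$. For truncated $F$, we deduce from \eqref{eqdiag} that
\[\delta b_Ba\simeq\pi\chi a\simeq\pi\gamma\simeq\delta.\]
Since $\delta$ is an equivalence, $b_Ba\simeq\id$.
\end{proof}

\subsection{Stabilization}\label{stabilization}
The trees in $\Sigma(B,x)$ are at least as large as $B$ itself, so we cannot expect to take $B'=B$. We iterate instead, and prove that the resulting inverse system is essentially constant.

\begin{defn}[Saturating chain]
Let $\Lambda$ be either $\omega$ or the ordered class of all small ordinals. A \emph{saturating chain} is an increasing sequence $(B_\alpha)_{\alpha\in\Lambda}$ of small stable subcategories of $\Fam(\ce,M)$ such that:
\begin{enumerate}
\item the points in $B_0$ are jointly conservative on $\ce$;
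\item $B_{\alpha+1}$ contains $\Sigma(B_\alpha,x)$ for every point $x\in B_\alpha$.
\end{enumerate}
\end{defn}

Such chains exist, by Lemma \ref{span} and recursion. Families can be enumerated up to equivalence by the small ordinals, since each $\Fun^*(\ce,\Sh(Z))$ is accessible. Adding the $\alpha$-th family at stage $\alpha$ gives a saturating chain whose union is all of $\Fam(\ce,M)$.

\begin{prop}\label{chain}
If $B$ is the union of a saturating chain, then $\epsilon^*_B$ induces an equivalence $\widehat\ce\simeq\Cart(B)$.
\end{prop}
\begin{proof}
Write $\Cart(B)_{\le n}=\lim_{B^\op}\Sh(Z)_{\le n}$. By Lemma \ref{trees}, $\Cart(B)\simeq\lim_n\Cart(B)_{\le n}$. So it suffices to show that $\epsilon^*:\ce_{\le n}\to\Cart(B)_{\le n}$ is an equivalence. This functor is conservative, so it suffices to find a right adjoint with invertible counit.

Fix $F\in\Cart(B)_{\le n}$ and put $R_\alpha=\epsilon_{B_\alpha*}(F|_{B_\alpha})$. These objects form an inverse system in $\ce_{\le n}$. Since $\Cart(B)\simeq\lim_\alpha\Cart(B_\alpha)$, we have
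\[\Map(\epsilon^*e,F)\simeq\lim_\alpha\Map(e,R_\alpha)\qquad(e\in\ce).\]
Consider an inverse system $G_\bullet$ in $\ce_{\le n}$ with a map $G_\bullet\to R_\bullet$. Write $r_\alpha:G_{\alpha+1}\to G_\alpha$ for its transition maps. For each point $x\in B_\alpha$ there is a composite
\[b_\alpha:x^*G_\alpha\to x^*R_\alpha\to F(x),\]
and these composites are compatible with the transitions. Call $G_\bullet$ a \emph{$j$-approximation} if:
\begin{enumerate}
\item[(i)] $\lim_\alpha\Map(e,G_\alpha)\to\lim_\alpha\Map(e,R_\alpha)$ is an equivalence for all $e\in\ce$;
\item[(ii)] for all $\alpha$ and all points $x\in B_\alpha$, there is a map $a:F(x)\to x^*G_\alpha$ with $ab_{\alpha+1}\simeq x^*r_\alpha$ and $b_\alpha a\simeq\id$;
\item[(iii)] all the maps $b_\alpha$ are $j$-connected.
\end{enumerate}
By Proposition \ref{spread}, $R_\bullet$ is a $(-2)$-approximation.

\emph{Improving an approximation.}
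Let $G_\bullet$ be a $j$-approximation, with $j<n$. In $\Fun(\Lambda^\op,\ce)$, factor the transition map as
\[G_{\bullet+1}\xrightarrow{\ p\ }G'_\bullet\xrightarrow{\ q\ }G_\bullet,\]
with $p$ objectwise $j$-connected and $q$ objectwise $j$-truncated. Each $G'_\alpha$ is $n$-truncated, and $G'_\bullet$ maps to $R_\bullet$ through $q$. We claim that it is a $(j+1)$-approximation.

The transition map $r':G'_{\bullet+1}\to G'_\bullet$ and the composite $p\circ q_{\bullet+1}$ both fill the square
\[
\begin{tikzcd}
G_{\bullet+2}\arrow[r,"p\,r_{\bullet+1}"]\arrow[d,"p_{\bullet+1}"'] & G'_\bullet\arrow[d,"q"]\\
G'_{\bullet+1}\arrow[r,"r\,q_{\bullet+1}"']\arrow[ru,dashed] & G_\bullet .
\end{tikzcd}
\]
By orthogonality, $r'\simeq p\circ q_{\bullet+1}$. The shift $\alpha\mapsto\alpha+1$ is cofinal, so the functor $\lim_\alpha\Map(e,-)$ inverts both $r\simeq qp$ and $r'\simeq pq_{\bullet+1}$. It therefore inverts $p$ and $q$. This proves (i).

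Let $x\in B_\alpha$ be a point and choose $a$ as in (ii). Factor it as a $j$-connected map $a':F(x)\to K$ followed by a $j$-truncated map $K\to x^*G_\alpha$. By (iii), $a'b_{\alpha+1}$ is $j$-connected. Thus
\[x^*G_{\alpha+1}\xrightarrow{\ a'b_{\alpha+1}\ }K\longrightarrow x^*G_\alpha\]
is a factorization of $x^*r_\alpha$ of the same kind as $x^*q_\alpha\circ x^*p_\alpha$. By uniqueness we may identify $K$ with $x^*G'_\alpha$ in such a way that $a'b_{\alpha+1}\simeq x^*p_\alpha$ and $x^*q_\alpha\circ a'\simeq a$. With $b'_\alpha=b_\alpha\circ x^*q_\alpha$, we find
\[a'b'_{\alpha+1}\simeq x^*(p_\alpha q_{\alpha+1})\simeq x^*r'_\alpha,\qquad b'_\alpha a'\simeq b_\alpha a\simeq\id.\]
This proves (ii).

The section $a'$ gives a base point in each fibre of $b'_\alpha$. The inclusion of that base point is a pullback of $a'$, hence $j$-connected. So the fibre is $(j+1)$-connected. This proves (iii), and the claim.

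\emph{Conclusion.}
After $n+2$ steps we reach an $n$-approximation $G_\bullet$. Each $b_\alpha$ is now both $n$-connected and $n$-truncated, hence an equivalence. So the points of $B_0$ invert all the maps $G_\beta\to G_\alpha$, and the system is constant, with value $G$ say. By (i), $G$ represents $\Map(\epsilon^*(-),F)$. At a point $x\in B_\alpha$, the counit $\epsilon^*G\to F$ is the equivalence $b_\alpha$. Hence the counit is an equivalence.
\end{proof}

\subsection{The theorem and its consequences}

\begin{thm}[Reconstruction]\label{main}
Let $\ce$ be an $\infty$-topos and $M$ any class of its points, closed under equivalence. Then $\epsilon^*$ induces an equivalence
\[\widehat{\ce_M}\simeq\Cont(\ce,M).\]
In particular, $\Cont(\ce)$ is the Postnikov completion of $\OO\ppt(\ce)$.
\end{thm}
\begin{proof}
Stalks on a tree are jointly conservative. So the inverse image of a family inverts every map inverted by $M$, and the family factors uniquely through $\ce_M$. Thus $\Fam(\ce,M)\simeq\Fam(\ce_M,M)$. Apply Proposition \ref{chain} to $\ce_M$ and to a saturating chain that exhausts all families. The last assertion follows from Proposition \ref{samepoints}.
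\end{proof}

\begin{thm}[Presentation by spaces]\label{tfae}
For an $\infty$-topos $\ce$, the following are equivalent:
\begin{enumerate}
\item $\ce$ is Postnikov complete and has enough points;
\item $\epsilon^*:\ce\to\Cont(\ce)$ is an equivalence;
\item $\ce\simeq\Sh(Z_\bullet)$ for a simplicial tree $Z_\bullet$.
\end{enumerate}
\end{thm}
\begin{proof}
\begin{itemize}
\item[]
\item[$(1)\Leftrightarrow(2)$] This follows from Theorem \ref{main}, since $\Cont(\ce)$ is Postnikov complete and the functors $F\mapsto F(x)$ are jointly conservative on it.
\item[$(1)\Rightarrow(3)$] The union $B$ of a saturating chain of length $\omega$ is small, and $\ce\simeq\Cart(B)$ by Proposition \ref{chain}. By Fact \ref{tot}, $\Cart(B)\simeq\Sh(Z_\bullet)$, where $Z_k=\coprod_{\sigma\in B[k]}Z_{\sigma(0)}$.
\item[$(3)\Rightarrow(1)$] Postnikov completeness follows from Lemma \ref{trees} and Fact \ref{post}. The stalks at the points of $Z_0$ are jointly conservative. \qedhere
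\end{itemize}
\end{proof}

\begin{cor}[Trees are dense]\label{dense}
Let $\mathsf N(\ce)$ be the presheaf $Z\mapsto\Map(\Sh(Z),\ce)$ on $\Tree$, with values in large anima. If $\ce$ is Postnikov complete with enough points, then for every $\infty$-topos $\cf$,
\[\Map(\ce,\cf)\simeq\Map(\mathsf N\ce,\mathsf N\cf).\]
In particular, $\mathsf N$ is fully faithful on Postnikov complete $\infty$-topoi with enough points.
\end{cor}
\begin{proof}
The $\infty$-category of elements of $\mathsf N\ce$ is $\Fam(\ce)$. So the right side is the limit of the anima $\Map(\Sh(Z),\cf)$ over $\Fam(\ce)^\op$. This is the anima of lex cocontinuous functors from $\cf$ to $\Cont(\ce)\simeq\ce$.
\end{proof}

In each finite dimension the completeness hypothesis disappears.

\begin{cor}[$n$-topoi]\label{finite}
If the points in $M$ are jointly conservative on $\ce_{\le n}$, then the functors
\[\ce_{\le n}\to\OO\ppt(\ce)_{\le n}\qquad\text{and}\qquad\ce_{\le n}\to\Cont(\ce,M)_{\le n}\]
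are equivalences.
\end{cor}
\begin{proof}
The localizations $\ce_{\le n}\to(\ce_\pt)_{\le n}$ and $\ce_{\le n}\to(\ce_M)_{\le n}$ are conservative, hence equivalences. Apply Proposition \ref{samepoints} and Theorem \ref{main}.
\end{proof}

\begin{rem}[Ordinary topoi]\label{recover}
Let $\cg$ be an ordinary topos with a separating class of points $M$. Apply Corollary \ref{finite}, with $n=0$, to the associated $1$-localic $\infty$-topos. The first equivalence is Di Liberti's theorem that $\cg$ is fixed by the categorified Isbell adjunction.

The second gives the theorem of \cite{Saadia,Hamad,GMT}. Indeed, let $A:M\to\mathbf{Set}$ be a continuous map of ultraconvergence spaces. Over a topological space such maps are the same as sheaves \cite[\S 4]{GMT}. So restriction along families makes $A$ an object of $\Cont(\ce,M)_{\le0}$. We obtain $e\in\cg$ and bijections $A(x)\cong x^*e$ compatible with all families. Every ultra-arrow comes from a family indexed by a filter sum of points along an ultrafilter, so these bijections respect ultra-arrows. This gives essential surjectivity. Restriction along families is faithful, so full faithfulness also follows from the corollary.
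\end{rem}

\section{Sharpness}\label{sharp}

\subsection{Enough points do not suffice}
The first example is a non-convergent Postnikov tower of a familiar kind, built from cohomology in unbounded degrees.

\begin{exa}[A compact metrizable space]\label{spheres}
Let $Z$ be the one-point compactification of $\coprod_{k\ge1}S^k$. Then $\ce=\Sh(Z)$ has enough points, but it is not spatial and $\ce\to\Cont(\ce)$ is not an equivalence.
\end{exa}
\begin{proof}
Stalks are jointly conservative on each $\Sh(S^k)$, since spheres are finite-dimensional \cite[7.2.1.12, 7.2.3.6]{HTT}. By Fact \ref{recollement}, $\ce$ has enough points.

We show that $\ce$ is not Postnikov complete. Let $F$ be the sheaf that is constant with value $K(\mathbb Z,k)$ on $S^k$, has contractible stalk at $\infty$, and is glued by the base points. Every global section of $F$ is null on all but finitely many spheres. On the other hand, $\tau_nF$ agrees with $F$ on the first $n$ spheres and is terminal elsewhere. Hence
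\[\pi_0\lim_n(\tau_nF)(Z)\cong\prod_kH^k(S^k;\mathbb Z).\]
The family of fundamental classes does not come from $F(Z)$, so $F$ is not the limit of its Postnikov tower. By Theorem \ref{tfae}, $\ce\to\Cont(\ce)$ is not an equivalence.

Since $Z$ is Hausdorff, $\pt(\ce)$ is its underlying set. The right adjoint of $\ev$ is given by $R(A)(V)=\prod_{z\in V}A_z$, and it commutes with truncations. For $H=(H_n)\in\widehat\ce$ we get
\[\Map(\ev H,A)\simeq\lim_n\Map(H_n,R\tau_nA)\simeq\lim_n\Map(H_n,\tau_nRA).\]
So $\ce\to\widehat\ce$ commutes with the right adjoints of the two evaluation functors. Now $\widehat\ce$ has enough points, so it is spatial by Proposition \ref{completespatial}. If $\ce$ were spatial too, Fact \ref{beck} would make $\ce\to\widehat\ce$ an equivalence, which it is not.
\end{proof}

\subsection{Interior operators see more than convergence}
By Corollary \ref{finite}, the ionad and the nerve recover the same objects in every finite dimension. In dimension $\infty$ they do not. We use a standard example from pro-homotopy theory, a non-trivial pro-anima all of whose truncations are trivial.

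\begin{exa}[An exotic Sierpi\'nski space]\label{sierpinski}
There is a bounded $\infty$-ionad $\cx$ on a set with two elements such that $\OO(\cx)$ is not Postnikov complete. Thus $\OO(\cx)$ is recovered from its ionad of points, but not from its nerve.
\end{exa}
\begin{proof}
Consider the anima $W_m=\bigvee_{k\ge m}S^k$ for $m\ge1$, with the inclusions $W_{m+1}\to W_m$. The functor $\varphi(A)=\colim_m\Map(W_m,A)$ is lex and accessible. Let $\ce$ be the $\infty$-category of triples $(A,K,K\to\varphi(A))$.

The forgetful functor $\ce\to\An\times\An$ is a conservative left adjoint. It is comonadic by Fact \ref{beck}, since $\varphi$, like any functor, preserves split totalizations. Its comonad is $(A,K)\mapsto(A,K\times\varphi(A))$. By Lemma \ref{coalg}, this defines a bounded $\infty$-ionad $\cx$ with $\OO(\cx)\simeq\ce$.

If $A$ is truncated, then $\varphi(A)\simeq A$. Truncations in $\ce$ are computed componentwise, so $\widehat\ce\simeq\Fun(\Delta^1,\An)$. This is the $\infty$-topos of sheaves on the Sierpi\'nski space.

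Let $w\in\varphi(W_1)$ be the class of the identity, and $w_0$ the class of a constant map. Since $W_1$ is connected, $(W_1,*,w)$ and $(W_1,*,w_0)$ have equivalent images in $\widehat\ce$. They are not equivalent in $\ce$, because no inclusion $W_m\to W_1$ is null-homotopic. So $\ce$ is not Postnikov complete. It is spatial by Theorem \ref{isbell}, while $\mathsf N\widehat\ce\simeq\mathsf N\ce$ by Lemma \ref{trees} and Fact \ref{post}.
\end{proof}

\subsection{Profinite sets do not suffice}

\begin{exa}\label{profinite}
Let $Z=\mathbb N\sqcup\{\infty\}$ be the filter sum of points along a non-principal ultrafilter. It is Hausdorff. Every infinite subset of $\mathbb N$ contains an infinite subset outside the ultrafilter, which is closed and discrete in $Z$. So the compact subsets of $Z$ are finite.

It follows that $Z$ and its underlying discrete space receive the same maps from profinite sets. Their $\infty$-topoi of sheaves are Postnikov complete, have enough points, and have the same condensed $\infty$-category of points, but they are not equivalent. Thus trees cannot be replaced by profinite sets in Theorem \ref{main}.
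\end{exa}

\begin{thebibliography}{GMT25}

\bibitem[BK72]{BK} A.~K. Bousfield and D.~M. Kan. \emph{Homotopy limits, completions and localizations}. Lecture Notes in Mathematics 304, Springer, 1972.

\bibitem[BM98]{BM} C.~Butz and I.~Moerdijk. Representing topoi by topological groupoids. \emph{J. Pure Appl. Algebra} 130 (1998), 223--235.

\bibitem[Cis19]{Cisinski} D.-C. Cisinski. \emph{Higher categories and homotopical algebra}. Cambridge University Press, 2019.

\bibitem[DL20]{DL} I.~Di Liberti. Towards higher topology. arXiv:2009.14145.

\bibitem[Gar12]{Garner} R.~Garner. Ionads. \emph{J. Pure Appl. Algebra} 216 (2012), 1734--1747.

\bibitem[GMT25]{GMT} S.~van Gool, J.~Marqu\`es and U.~Tarantino. Toposes with enough points as categories of \'etale spaces. arXiv:2508.09604.

\bibitem[Ham25]{Hamad} A.~Hamad. Generalised ultracategories and conceptual completeness of geometric logic. arXiv:2507.07922.

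\bibitem[HA]{HA} J.~Lurie. \emph{Higher algebra}. 2017.

\bibitem[HTT]{HTT} J.~Lurie. \emph{Higher topos theory}. Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[SAG]{SAG} J.~Lurie. \emph{Spectral algebraic geometry}. 2018.

\bibitem[Lur18]{Ultra} J.~Lurie. Ultracategories. Preprint, 2018.

\bibitem[MY26]{MY} C.~Mair and L.~Ye. Conceptual completeness and exodromy. arXiv:2612.03942.

\bibitem[Mak87]{Makkai} M.~Makkai. Stone duality for first order logic. \emph{Adv. Math.} 65 (1987), 97--170.

\bibitem[Saa25]{Saadia} G.~Saadia. Extending conceptual completeness via virtual ultracategories. arXiv:2506.23935.

\bibitem[ST26]{ST} G.~Saadia and U.~Tarantino. Categorified convergence: dropping the `ultra' from `virtual ultracategories'. arXiv:2611.08124.

\bibitem[SY26]{SY} G.~Saadia and E.~Yuksel. Geometric morphisms of virtual ultracategories. arXiv:2609.31445.

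\bibitem[Shu12]{Shulman} M.~Shulman. Surjections of $(\infty,1)$-toposes. nForum, discussion 3912, June 2012.

\bibitem[Ste23]{Stenzel} R.~Stenzel. Notions of $(\infty,1)$-sites and related formal structures. arXiv:2306.06619.

\bibitem[Yuk25]{Yuksel} E.~Yuksel. Locales are dense in toposes. Talk at CT2025, Brno.

\end{thebibliography}

\end{document}
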